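\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf 1}

\title{A Short Proof that Emptiness is Undecidable\\
for a Fixed Probabilistic Finite Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rote proved that the Emptiness Problem for probabilistic finite automata is
undecidable for a fixed automaton with 7 states, when only the start
distribution is given as input. His proof rests on two difficult theorems about
Post's Correspondence Problem with few word pairs. We give a short proof that
starts from the halting problem and needs neither of them.

One construction covers all cases of his theorems, and it needs only 4 input
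letters. With 2 letters, 17 states suffice. If the input is a vector of output
values, 6 states suffice.
\end{abstract}

\tableofcontents

\section{Probabilistic finite automata (PFA)}

A probabilistic finite automaton (PFA) reads a word letter by letter and changes
its state at random, with probabilities that depend on the letter. Every word is
therefore accepted with a certain probability. The \emph{Emptiness Problem} asks
whether this probability exceeds a given \emph{cutpoint} for some word. No
algorithm solves this problem, even for very small automata. Our aim is to prove
this with little effort.

\subsection{The decision problem}

A PFA with $N$ states has a stochastic $N\times N$ matrix $M_\sigma$ for each
letter $\sigma$, a start distribution $\pi$ (a row), and an end vector $f$ (a
column). The entries are rational. Normally $f$ is a 0-1-vector that marks the
accepting states, and the unit vector $f=e_1$ stands for a single accepting
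state.

\begin{quote}
\textsc{PFA Emptiness} with cutpoint $\lambda$. Is there a word
$w_1\ldots w_n$ such that $\pi M_{w_1}\cdots M_{w_n}f>\lambda$\,?
\end{quote}

A \emph{weighted automaton} consists of a finite-dimensional rational vector
space, a start vector $v$, linear maps $E_\sigma$ acting from the right, and a
linear functional $e$. The \emph{value} of a word is
$e(vE_{w_1}\cdots E_{w_n})$.

\subsection{Results}

Undecidability goes back to Nasu and Honda~\cite{NH}, and a different proof was
found by Condon and Lipton~\cite{CL}. Bounds on the size of the automaton were
obtained by Claus~\cite{Claus}, Blondel and Canterini~\cite{BC},
Hirvensalo~\cite{Hirv}, and Rote~\cite{Rote}. We prove Rote's theorems in the
following form.

\begin{theorem}\label{thm:main}
PFA Emptiness with a single accepting state and cutpoint $1/N$ is undecidable
for
\begin{enumerate}
\item[\rm(a)] $4$ fixed positive doubly-stochastic $N\times N$ matrices, for
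each $N\ge7$;
\item[\rm(b)] $2$ fixed positive doubly-stochastic $N\times N$ matrices, for
each $N\ge17$.
\end{enumerate}
The only input is the start distribution. The same holds with $\ge$ in place
of~$>$.
\end{theorem}

\begin{theorem}\label{thm:end}
There are $4$ fixed positive stochastic $6\times6$ matrices and a fixed start
state such that, for each $0<\lambda<1$, PFA Emptiness with cutpoint $\lambda$
is undecidable. The only input is the end vector $f\in[0,1]^6$. The same holds
with $\ge$ in place of~$>$.
\end{theorem}

If $\lambda$ is irrational, the entries of $f$ in Theorem~\ref{thm:end} are
taken from $\lambda+\mathbb Q$.

Table~\ref{tab} shows how the six cases of \cite[Theorems 1 and 2]{Rote} follow.
To get exactly five or six matrices, add products of our four matrices as
further letters. (There are infinitely many products, since otherwise the
problem would be decidable.) This also covers the five-letter automaton in the
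abstract of~\cite{Rote}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|cl|l|cl|}
\hline
Rote~\cite{Rote}&states&matrices&here&states&matrices\\
\hline
Thm.~1a&7&4, input&Thm.~\ref{thm:main}a&$\ge7$&4, fixed\\
Thm.~1b&7&6, fixed&&&\\
\hline
Thm.~1c&18&2, input&Thm.~\ref{thm:main}b&$\ge17$&2, fixed\\
Thm.~1d&28&2, fixed&&&\\
\hline
Thm.~2a&6&4, input&Thm.~\ref{thm:end}&6&4, fixed\\
Thm.~2b&6&5, fixed&&&\\
\hline
\end{tabular}
\caption{The cases of Rote's theorems and the statements that imply them.}
\label{tab}
\end{table}

\subsection{What is simpler, and relations to earlier work}

Rote reduces from the Post Correspondence Problem (PCP). For four matrices he
needs the internal structure of Neary's five-pair instances~\cite{Neary}, whose
proof he has to repair. For fixed matrices he needs the three-rule semi-Thue
system of Matiyasevich and S\'enizergues~\cite{MS} and its translation to the
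PCP~\cite{HHH}. Recently, Halava and Salo~\cite{HS} reached four pairs. Their
pairs depend on the instance, and their proof, like Neary's, passes through
cyclic tag systems and binary tag systems.

We need none of these results. The PCP can only concatenate words, whereas a
matrix product can also add overlapping strings of digits. With this freedom, a
whole program fits into two polynomials, and an instruction is selected by the
\emph{position} of a letter in the word. Four letters are then enough for a
machine of any size (Steps~1--3). This is the new part of the proof.

The passage to stochastic matrices also becomes shorter. One change of basis
(Step~4) replaces the explicit $6\times6$ matrices of~\cite{Rote}, the two
similarity transformations, the estimates for detecting equality, and the
corrections of row and column sums.

\subsection{Queue machines}\label{sec:queue}

A \emph{queue machine} has finitely many states and a first-in first-out queue,
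which initially holds a nonempty input word $u$. In each step it removes the
first symbol. This symbol and the state determine the next state and a word of
at most $K$ symbols that is appended, where $K\ge2$ is a constant. The machine
halts exactly when the queue is empty.

The only result that we quote is classical: \emph{there is a fixed queue machine
whose halting problem is undecidable} (see the Post machines in
\cite[Chapter~1]{Manna}). Let us recall why. Store the configuration of a
universal Turing machine in the queue, followed by an end marker. The next
configuration differs from it only near the head. It can therefore be appended
during one pass through the queue, with a bounded number of symbols held back in
the state. These are released, together with a new marker, when the old marker
is removed. After the machine has seen a halting state, it appends nothing more.

We fix such a machine and write $L=|u|$. A \emph{fixed} object is one that does
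not depend on~$u$.

\section{Proof of Theorem~\ref{thm:main}a (four letters)}

\subsection{Step 1: Describing a computation by tokens}

We spread the queue over a tape with cells $0,1,2,\ldots$, with $u$ in the first
$L$ cells. At time $j$, a head visits cell $j$. If the cell is empty, the head
passes on. Otherwise the machine makes a step with the symbol in this cell, and
it writes the appended symbols into the cells $L+Kj,\,L+Kj+1,\ldots$\,. These
cells are to the right of the head and of everything written before. Hence, at
time $j$, the symbols in the cells $j,j+1,\ldots$ form the queue. We extend the
state by a bit that flips whenever the head advances, so that consecutive states
always differ.

Now put \emph{tokens} into the cells. The \emph{type} of a token is a symbol or
a state. The initial tokens are the symbols of $u$ and, in cell~0, the start
state. For each state $z$ and symbol $\gamma$ we have the following
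\emph{moves}, described as executed at time~$j$.
\begin{itemize}
\item $\mathrm{work}(z,\gamma)$ consumes $z$ and $\gamma$ in cell $j$. It
produces the next state in cell $j+1$ and the appended symbols in the cells
$L+Kj,\,L+Kj+1,\ldots$\,.
\item $\mathrm{skip}(z)$ consumes $z$ in cell $j$. It produces $z$ with the bit
flipped in cell $j+1$.
\item $\mathrm{stop}(z)$ consumes $z$ in cell $j$ and produces nothing.
\end{itemize}
A finite set of pairs (move, time) is \emph{balanced} if, for each cell and each
type, it consumes as many tokens as are produced or initially present.

\begin{lemma}\label{lem:tokens}
The machine halts on $u$ if and only if there is a balanced set.
\end{lemma}

\begin{proof}
If the machine halts, follow the head until the queue is empty, and then stop.

Conversely, take a balanced set. The number of moves at time $j$ equals the
number of state tokens in cell $j$. This number is 1 for $j=0$, and for $j>0$ it
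is the number of work and skip moves at time $j-1$. Since the set is finite,
there is one move at each of the times $0,\ldots,j_0$ and none later, and only
the last one is a stop.

The tokens in a cell come from the input or from earlier moves. By induction,
each cell $j<j_0$ holds the tokens of the true computation, and balance forces
the true move at time $j$. No symbol is consumed in the cells $j\ge j_0$, so
none was put there. Thus the queue is empty at time~$j_0$.
\end{proof}

\subsection{Step 2: Packing all moves into two polynomials}

Number the moves $1,\ldots,r$ and the types $r+1,\ldots,s$, and put
\[
a_i=(4K)^i\quad(1\le i\le s),\qquad m=(4K)^{s+1}.
\]
An integer is \emph{marked} if it is congruent to some $a_i$ modulo $m$. We
record a token of type $k$ in cell $j$ as $t^{mj+a_k}$, with a minus sign if it
is consumed. The initial tokens add up to a 0-1-polynomial $R_u(t)$ of degree
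less than $mL$. Move $i$ at time $j$ contributes
\begin{equation}\label{eq:move}
t^{mj}P_i(t)+t^{m(L+Kj)}Q_i(t),
\end{equation}
where the fixed polynomial $Q_i$ accounts for the appended symbols and the fixed
polynomial $P_i$ for the other tokens. A set is balanced if and only if its
contributions and $R_u$ add up to~0.

We combine the moves into $P=\sum_{i\le r}t^{-a_i}P_i$ and
$Q=\sum_{i\le r}t^{-Ka_i}Q_i$. These are polynomials, because $a_k>Ka_i$ for
$i\le r<k$. For a polynomial $G$, let
\[
Z(G)=R_u(t)+P(t)\,G(t)+t^{mL}Q(t)\,G(t^K).
\]
The term $t^{mj+a_i}$ of $G$ is meant to select move $i$ at time $j$. It
triggers all other moves as well, but we will see that their terms land in
harmless places. For multiples $n$ of $m$, write
$I_n=(1-t^n)/(1-t^m)=1+t^m+\dots+t^{n-m}$.

\begin{lemma}\label{lem:pack}
There is a fixed polynomial $B$, with unmarked exponents strictly between $0$
and~$m$, that has the following property. Let $G$ be a 0-1-polynomial with
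marked exponents, and let $X$ be the set of pairs $(i,j)$ with $i\le r$ such
that $t^{mj+a_i}$ occurs in $G$.
\begin{enumerate}
\item $X$ is balanced if and only if $Z(G)$ has no marked exponent.
\item If $X$ is balanced and $G$ has no further terms, then $Z(G)+BI_n$ is a
0-1-polynomial with exponents strictly between $0$ and $n$, for all large
multiples $n$ of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a term $t^{mj+a_h}$ of $G$ and the $i$-th summands of $P$ and $Q$. For
$h=i$, their contribution to $Z(G)$ is exactly \eqref{eq:move}. For $h\ne i$ we
get \emph{cross terms}, whose exponents are congruent modulo $m$ to numbers
\[
c=a_k+\rho\,(a_h-a_i),\qquad i\le r<k,
\]
with $\rho=1$ for $P$ and $\rho=K$ for $Q$. We have $0<c<m$. An integer has at
most one expansion in base $4K$ with digits of absolute value less than $2K$.
The formula for $c$ is such an expansion, and its digit in place $i$ is
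negative. So $c$ is unmarked. All exponents in $R_u$ and in \eqref{eq:move} are
marked, and statement~1 follows.

In statement~2, only cross terms with $h\le r$ remain, and then the digits of
$c$ determine $k,h,i$, and $\rho$. It follows that no two cross terms have the
same exponent. For $\rho=1$, the reason is that $P_i$ has at most one term of
type $k$, since consecutive states differ. For $\rho=K$, the reason is that a
cell number $L+Kj+d$ with $0\le d<K$ determines $j$ and $d$.

The sign of a cross term depends only on $c$: it is negative exactly if $\rho=1$
and move $i$ consumes type $k$. Let $B$ be the sum of $t^c$ over all these $c$
with $h\le r$ and $h\ne i$. For $n>\deg Z(G)$, adding $BI_n$ turns the
coefficients $-1$ and $0$ in these residue classes into $0$ and $1$.
\end{proof}

\subsection{Step 3: Spelling a solution with four letters}

Our alphabet is $\{00,01,10,11\}$. The first bit of a letter will tell whether
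its position is marked. The second bit spells out $G$ at the marked positions,
and it absorbs the cross terms at the others.

For a word $w=w_1\ldots w_n$ and a letter $\sigma$, let $W_\sigma(t)$ be the sum
of $t^j$ over all $j$ with $w_j=\sigma$. With $A=t^{a_1}+\dots+t^{a_s}$, we call
$w$ a \emph{solution} if
\begin{align}
(1-t^m)\,(W_{10}+W_{11})-(1-t^n)A&=0,\label{eq:mask}\\
(1-t^m)\,\bigl(W_{01}-Z(W_{11})-t^n\bigr)-(1-t^n)B&=0.\label{eq:check}
\end{align}
(The term $t^n$ next to $Z(W_{11})$ matters only for Theorem~\ref{thm:end}.)

\begin{lemma}\label{lem:word}
The machine halts on $u$ if and only if there is a solution.
\end{lemma}

\begin{proof}
Let $w$ be a solution. At $\zeta=\exp(2\pi\sqrt{-1}/m)$, the value $A(\zeta)$
has positive imaginary part, since $0<a_i<m/2$. Hence \eqref{eq:mask} gives
$\zeta^n=1$, and $m$ divides $n$. The two equations become
\begin{equation}\label{eq:divided}
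W_{10}+W_{11}=AI_n,\qquad W_{01}=Z(W_{11})+BI_n+t^n.
\end{equation}
By the first one, all exponents of $W_{11}$ are marked, and no exponent of
$W_{01}$ is. By the second one, $Z(W_{11})$ then has no marked exponent.
Lemmas~\ref{lem:pack} and~\ref{lem:tokens} show that the machine halts.

Conversely, let $X$ be balanced and $G=\sum_{(i,j)\in X}t^{mj+a_i}$. For a large
multiple $n$ of $m$, Lemma~\ref{lem:pack} shows that $S=Z(G)+BI_n+t^n$ is a
0-1-polynomial with unmarked exponents in $\{1,\ldots,n\}$. Set the first bit of
$w_j$ if $j$ is marked, and the second bit if $t^j$ occurs in $G$ or $S$. Then
$W_{11}=G$, $W_{01}=S$, and \eqref{eq:divided} holds.
\end{proof}

Let $F_{u,w}(t)$ be the left side of \eqref{eq:mask} plus three times the left
side of \eqref{eq:check}. The coefficients of the former lie between $-2$ and
$2$, so $F_{u,w}=0$ if and only if $w$ is a solution. Collecting terms gives
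\begin{equation}\label{eq:F}
F_{u,w}=\sum_{j=1}^n t^jp_{w_j}+t^nU+t^{mL}\sum_{j=1}^n t^{Kj}q_{w_j}-C_u,
\end{equation}
where $p_\sigma$, $q_\sigma$, and $U=A+3B-3(1-t^m)$ are fixed integer
polynomials, and $C_u=A+3B+3(1-t^m)R_u$. In particular, the coefficients of
$F_{u,w}$ are bounded in absolute value by a constant $H$ that is independent of
$u$ and $w$. For an integer $T>H$, neither the lowest nor the highest nonzero
coefficient can be divisible by $T$. Therefore
\begin{equation}\label{eq:roots}
w\text{ is a solution}\iff F_{u,w}(T)=0\iff F_{u,w}(1/T)=0.
\end{equation}

We evaluate \eqref{eq:F} by Horner's rule. Define four affine maps of the plane
and an affine function by
\[
\varphi_\sigma(x,y)=\bigl(t(x+p_\sigma),\;t^K(y+q_\sigma)\bigr),\qquad
\ell_u(x,y)=x+t^{mL}y-C_u .
\]
With $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_n}$, we obtain
\begin{equation}\label{eq:horner}
\ell_u\bigl(\varphi_w(x,y)\bigr)=F_{u,w}+t^n(x-U)+t^{mL+Kn}y .
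\end{equation}

\subsection{Step 4: Turning a zero into a probability}\label{sec:step4}

Substitute a fixed integer $t=T>H$. Let $V$ be the six-dimensional space of
rational polynomials in $x,y$ of degree at most~2. We make it into a weighted
automaton with
\[
v=1-2\ell_u^2,\qquad gE_\sigma=g\circ\varphi_\sigma,\qquad e(g)=g(U,0).
\]
Only $v$ depends on $u$, and it is computable from $u$. By \eqref{eq:horner},
the value of $w$ is $1-2F_{u,w}(T)^2$. Since $F_{u,w}(T)$ is an integer, this
value is positive for solutions and negative for all other words.

\begin{lemma}\label{lem:stoch}
Consider a weighted automaton of dimension less than $N$ with $e\ne0$. There are
positive doubly-stochastic $N\times N$ matrices $M_\sigma$, independent of $v$,
and a distribution $\pi$, computable from $v$, such that
$\pi M_{w_1}\cdots M_{w_n}e_1-1/N$ always has the same sign as the value of~$w$.
\end{lemma}

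\begin{proof}
By adding zero coordinates, we may assume that the dimension is $N-1$. Identify
the space with the space of rows in $\mathbb Q^N$ whose entries sum to 0, in
such a way that $e$ becomes the first coordinate. This is possible because any
two nonzero functionals agree up to a change of basis. Extend $E_\sigma$ to
$\mathbb Q^N$ by $\one E_\sigma=0$, where $\one=(1,\ldots,1)$. The resulting
matrix has all row sums and column sums~0.

Let $J$ be the matrix with all entries $1/N$. For small rational
$\varepsilon,\delta>0$, the matrices $M_\sigma=J+\varepsilon E_\sigma$ are
positive and doubly-stochastic, and $\pi=\one/N+\delta v$ is a distribution.
Each $M_\sigma$ fixes $\one$ and acts as $\varepsilon E_\sigma$ on rows with
sum~0. Hence
\[
\pi M_{w_1}\cdots M_{w_n}=\one/N+\delta\varepsilon^n\,vE_{w_1}\cdots E_{w_n},
\]
and we take the first coordinate.
\end{proof}

For $N\ge7$, we get a PFA that accepts the solutions with probability greater
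than $1/N$ and all other words with probability less than $1/N$. By
Lemma~\ref{lem:word}, this proves Theorem~\ref{thm:main}a, for both acceptance
criteria.\qed

\paragraph{Origin of the ideas.}
Interleaving many rules in one long string is also the principle behind the
small systems of \cite{MS,Neary,HS}. The numbers $a_i$ are spaced in the usual
manner of a Sidon set, so that their differences do not collide. Computing two
numbers digit by digit in a matrix product goes back to Paterson~\cite{Pat}.
Squaring the difference in dimension six, and using integrality to make the
inequality strict, comes from \cite{Claus,BC,Hirv}. Lemma~\ref{lem:stoch} is a
form of Turakainen's construction~\cite{Tur}, which adds two states.
Vahanwala~\cite{Vah} showed that one extra state suffices for a single matrix,
and our proof uses the same decomposition.

Step~4 applies to any affine maps with integer coefficients, including those
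that append the two words of a PCP pair to two numbers. If one is willing to
quote the small PCP instances, this step alone does the work of the seven-state
construction in \cite[Section~2]{Rote}.

\section{Proof of Theorem~\ref{thm:main}b (two letters)}

We read each letter as two bits. Take three copies $V_*,V_0,V_1$ of $V$ and
identify their constant polynomials. This gives a space of dimension
$1+3\cdot5=16$. The bit $\beta$ acts as follows:
\[
g\in V_*\ \longmapsto\ g\in V_\beta,\qquad\qquad
g\in V_\alpha\ \longmapsto\ g\circ\varphi_{\alpha\beta}\in V_*
\quad(\alpha=0,1).
\]
These rules fix the constants, so they define a linear map. We start with
$v\in V_*$ and use the functional $e$ on every copy. The value of a bit string
is then the value of the word formed by its complete pairs of bits; an unpaired
last bit has no effect. Lemma~\ref{lem:stoch} completes the proof for every
$N\ge17$.\qed

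\medskip
Sharing one coordinate among the copies is Hirvensalo's device~\cite{Hirv}, and
unfinished letters are treated as in \cite[Section~3.1]{Rote}.

\section{Proof of Theorem~\ref{thm:end} (the end vector as input)}

We use the same maps with a small value $t=1/T$, so that they contract the plane
towards the origin. The use of negative powers, and of a tiny quadratic term to
make the inequality strict, is taken from Rote~\cite{Rote}.

Let $D\ge m$ be a fixed bound on the degrees of $p_\sigma$, $q_\sigma$, and $U$.
By \eqref{eq:F}, the degree of $F_{u,w}$ is at most $mL+Kn+D$, and so
$F_{u,w}(t)$ is an integer multiple of $\tau=t^{mL+Kn+D}$. Put $\eta=t^D/2$ and
define a functional on $V$ by
\[
\mu(g)=g(U,0)-\eta^2\cdot(\text{coefficient of $y^2$ in $g$}).
\]
Then $\mu(1)=1$, and \eqref{eq:horner} gives
\begin{equation}\label{eq:gap}
\mu\bigl((\lambda-\delta\ell_u^2)\circ\varphi_w\bigr)
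=\lambda+\delta\bigl(\tau^2/4-F_{u,w}(t)^2\bigr).
\end{equation}
For $\delta>0$ and $T>H$, this is greater than $\lambda$ for solutions and less
than $\lambda$ for all other words, by~\eqref{eq:roots}.

It remains to choose a basis of $V$. Let $b_2,\ldots,b_6$ be the polynomials
\[
\tfrac1{18}(x-U)+g\qquad\text{for}\quad g=0,\ \ x(x-U),\ \ y,\ \ xy,\ \
y^2+\eta^2,
\]
and let $b_1=1-b_2-\dots-b_6$. This is a basis for every $t$, including $t=0$.
As $\mu$ vanishes on $b_2,\ldots,b_6$, it is the first coordinate. Let
$M_\sigma$ be the matrix of $g\mapsto g\circ\varphi_\sigma$, acting on columns
of coordinates. The constant 1 is fixed by this map and has coordinates
$(1,\ldots,1)$. Hence the row sums of $M_\sigma$ are~1.

At $t=0$ we have $U=-3$ and $\eta=0$, so $b_i(0,0)=1/6$ for all $i$. Moreover,
$\varphi_\sigma$ is then the constant map to $(0,0)$. Thus all entries of
$M_\sigma$ are $1/6$ at $t=0$. By continuity, we can fix $T>H$ so large that the
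four matrices are positive at $t=1/T$.

Finally, let $f$ be the column of coordinates of $\lambda-\delta\ell_u^2$. It
lies in $[0,1]^6$ for a small rational $\delta>0$. The left side of
\eqref{eq:gap} equals $e_1^{\mathsf T}M_{w_n}\cdots M_{w_1}f$. So the PFA that
starts in state~1 accepts exactly the reversed solutions, under either
acceptance criterion.\qed

\section{Outlook}

\paragraph{Fewer states.}
Quartz, Shevchenko, De Sterck, and Liu~\cite{QSDL} recently found 5798 fixed
integer $2\times2$ matrices and a fixed integer vector for which it is
undecidable whether some product maps this vector into the kernel of a given
integer linear form $\ell$. The polynomial $1-2\ell^2$ lies in the
four-dimensional space spanned by the constants and the quadratic forms. Step~4
therefore gives a fixed PFA with five states, but with thousands of letters. We
do not know whether five states are possible with four letters.

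\paragraph{Fewer letters.}
One of the two bits in our letters serves only to indicate the marked positions.
A cheaper way to enforce this periodic pattern might lead to three letters with
seven states.

\paragraph{Uniqueness.}
Rote remarks that his automata with four variable matrices accept at most one
word. Ours do not have this additional property, because the length $n$ of a
solution can always be increased by~$m$.

\begin{thebibliography}{99}

\bibitem{BC}
V.~D. Blondel and V.~Canterini.
Undecidable problems for probabilistic automata of fixed dimension.
\emph{Theory Comput. Syst.} 36:231--245, 2003.

\bibitem{Claus}
V.~Claus.
The $(n,k)$-bounded emptiness-problem for probabilistic acceptors and related
problems. \emph{Acta Inform.} 16:139--160, 1981.

\bibitem{CL}
A.~Condon and R.~J. Lipton.
On the complexity of space bounded interactive proofs.
In \emph{FOCS 1989}, pages 462--467.

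\bibitem{HHH}
V.~Halava, T.~Harju, and M.~Hirvensalo.
Undecidability bounds for integer matrices using Claus instances.
\emph{Internat. J. Found. Comput. Sci.} 18:931--948, 2007.

\bibitem{HS}
V.~Halava and V.~Salo.
The Post Correspondence Problem with four pairs.
arXiv:2612.09469, 2026.

\bibitem{Hirv}
M.~Hirvensalo.
Improved undecidability results on the emptiness problem of probabilistic and
quantum cut-point languages. In \emph{SOFSEM 2007}, LNCS 4362, pages 309--319.

\bibitem{Manna}
Z.~Manna. \emph{Mathematical Theory of Computation}. McGraw-Hill, 1974.

\bibitem{MS}
Yu.~Matiyasevich and G.~S\'enizergues.
Decision problems for semi-Thue systems with a few rules.
\emph{Theoret. Comput. Sci.} 330:145--169, 2005.

\bibitem{NH}
M.~Nasu and N.~Honda.
Mappings induced by PGSM-mappings and some recursively unsolvable problems of
finite probabilistic automata. \emph{Inform. and Control} 15:250--273, 1969.

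\bibitem{Neary}
T.~Neary.
Undecidability in binary tag systems and the Post correspondence problem for
five pairs of words. In \emph{STACS 2015}, LIPIcs 30, pages 649--661.

\bibitem{Pat}
M.~S. Paterson.
Unsolvability in $3\times3$ matrices.
\emph{Stud. Appl. Math.} 49:105--107, 1970.

\bibitem{QSDL}
T.~Quartz, I.~O. Shevchenko, H.~De Sterck, and J.~Liu.
Mortality is undecidable for $2\times2$ integer matrices.
arXiv:2611.06562, 2026.

\bibitem{Rote}
G.~Rote.
Probabilistic finite automaton emptiness is undecidable for a fixed automaton.
arXiv:2412.05198, 2024. Also in \emph{MFCS 2025}, LIPIcs 345, article~86.
We refer to the arXiv version.

\bibitem{Tur}
P.~Turakainen.
Word-functions of stochastic and pseudo stochastic automata.
\emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 1:27--37, 1975.

\bibitem{Vah}
M.~Vahanwala.
Skolem and positivity completeness of ergodic Markov chains.
arXiv:2305.04881, 2023.

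\end{thebibliography}

\end{document}
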